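\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introA}{Theorem \ref{thm:rigid}}
\newtheorem*{introB}{Theorem \ref{thm:proper}}
\newtheorem*{introC}{Corollary \ref{cor:spectrum}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\Next}{\operatorname{Next}}

\title[Cardinal inflations and weak self-immersions]{Cardinal inflations of trees and weak self-immersions of infinite graphs}
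\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two results on weak immersions of an infinite graph in itself. First, there is in ZFC a graph of cardinality $\aleph_\omega$ whose only weak self-immersion is the identity. This answers a question of Andreae from 2008. Second, we determine all cardinals $\kappa\ge\aleph_\omega$ for which such a graph of cardinality $\kappa$ exists. The exceptions are exactly the $\omega$-Erd\H{o}s cardinals and their finite successors, and every graph of one of these exceptional cardinalities has a proper weak self-immersion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A \textbf{weak immersion} $F$ of a graph $H$ in a graph $G$ consists of an injection $F:V(H)\to V(G)$ and of pairwise edge-disjoint paths $F(e)$ in $G$, one for each edge $e=uv$ of $H$, such that $F(e)$ joins $F(u)$ to $F(v)$. It is \textbf{strong} if no path $F(e)$ has an inner vertex in $F[V(H)]$. When $H=G$ we speak of a \textbf{self-immersion}, and we call it \textbf{proper} if it is not given by an automorphism. A graph is \textbf{rigid} if its only weak self-immersion is the identity, which fixes each vertex and sends each edge to itself.

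Nash-Williams \cite{NW65} conjectured that all graphs, finite or infinite, are well-quasi-ordered by immersion. Robertson and Seymour \cite{RS} proved this for finite graphs and weak immersions. Andreae \cite{Andreae03} used uncountable graphs to refute both the original conjecture and a variant in which vertices may be identified. For minors, uncountable counterexamples to well-quasi-ordering had been found by Thomas \cite{Thomas} and Komj\'ath \cite{Komjath}.

A related problem compares a graph with itself. Seymour conjectured that every infinite graph is a proper minor of itself. For uncountable graphs this fails, and so does its analogue for strong immersions.

\begin{theorem}[Oporowski - \cite{Oporowski}; Andreae - \cite{Andreae08}]\label{thm:known}
There is an infinite graph that is not isomorphic to a proper minor of itself. There is an infinite graph with no proper strong self-immersion.
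\end{theorem}

Weak self-immersions are harder to exclude, since the paths may run through the images of vertices, and so a small vertex separator need not obstruct them. Andreae left this case open.

\begin{question}[Andreae - \cite{Andreae08}]\label{q:andreae}
Is there an infinite graph with no proper weak self-immersion?
\end{question}

We answer this question and then study the possible cardinalities of such a graph. Write $\mu^{+n}$ for the $n$th successor of a cardinal $\mu$, with $\mu^{+0}=\mu$. Each cardinal $\kappa\ge\aleph_\omega$ equals $\mu^{+n}$ for a unique uncountable limit cardinal $\mu$ and a unique $n<\omega$. The outcome depends only on whether $\mu$ is $\omega$-Erd\H{o}s, a large cardinal property recalled in Definition~\ref{def:erdos}.

\begin{introA}
Let $\mu$ be an uncountable limit cardinal that is not $\omega$-Erd\H{o}s, and let $n<\omega$. Then there is a connected rigid graph of cardinality $\mu^{+n}$.
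\end{introA}

A singular cardinal is never $\omega$-Erd\H{o}s. Hence there is a rigid graph of cardinality $\aleph_\omega$, and Question~\ref{q:andreae} has a positive answer in ZFC. Strong immersions are weak immersions, so this also strengthens the second assertion of Theorem~\ref{thm:known}. The hypothesis on $\mu$ cannot be dropped.

\begin{introB}
Let $\mu$ be an $\omega$-Erd\H{o}s cardinal, and let $n<\omega$. Then every graph of cardinality $\mu^{+n}$ has a weak self-immersion that is not surjective on the vertices.
\end{introB}

\begin{introC}
For a cardinal $\kappa\ge\aleph_\omega$, the following are equivalent:
\begin{enumerate}
\item some graph of cardinality $\kappa$ is rigid;
\item some graph of cardinality $\kappa$ has no proper weak self-immersion;
\item $\kappa$ is not of the form $\mu^{+n}$ with $\mu$ an $\omega$-Erd\H{o}s cardinal and $n<\omega$.
\end{enumerate}
\end{introC}

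These results say nothing about cardinalities below $\aleph_\omega$, and in particular about countable graphs.

Our starting point is the method of Aurichi, Fernandes, and Magalh\~aes J\'unior \cite{AFM}. They show that an embedding between ray inflations of sparse graphs on $\omega_1$-trees preserves initial segments on a club, and therefore preserves the levels of limit nodes on that club; stationary sets then obstruct embeddings. In a ray inflation, the $n$th lower edge at a limit node is attached to the $n$th vertex of a ray. We instead replace it by $\theta^{+n}$ parallel edges. The tree is then recorded in the local edge-connectivities, which no weak immersion can decrease, and the club argument applies again. The trees we inflate, and the use of stationary sets to distinguish them, come from Stone \cite{Stone} and from Pitz's construction of minor antichains \cite{Pitz}.

To obtain rigidity, we arrange inflations along a tree, in the spirit of Oporowski's construction \cite{Oporowski}. Two difficulties arise. A large inflation contains every sufficiently small graph as a weak immersion, so the pieces are not pairwise incomparable; we deal with this by a recursive version of Shelah's labelled trees \cite{Shelah}. Moreover, high edge-connectivity normally leaves room to reroute edges; we prevent this by making every edge incident with a vertex of degree five that cannot move. The proof of Theorem~\ref{thm:proper} starts from the shift of a sequence of indiscernibles, which acts only on a small part of the graph, and turns it into a weak immersion of the whole graph. That the first $\omega$-Erd\H{o}s cardinal bounds the rigidity of labelled trees, and absolute rigidity in general, was discovered by Shelah \cite{Shelah} and by Eklof and Shelah \cite{EklofShelah}.

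Section~\ref{sec:preliminaries} collects definitions and basic facts about edge-connectivity. The club arguments needed for both theorems are in Section~\ref{sec:club}. We construct the rigid graphs in Section~\ref{sec:rigid}, and prove Theorem~\ref{thm:proper} and Corollary~\ref{cor:spectrum} in Section~\ref{sec:proper}. Section~\ref{sec:open} discusses the remaining cardinalities.

\section{Edge-connectivity, cardinal inflations, and Erd\H{o}s cardinals}\label{sec:preliminaries}

We work in ZFC and refer to \cite{Jech} and \cite{Diestel} for undefined notions. Graphs are simple. Multigraphs may have parallel edges but no loops, and weak immersions between them are defined as above; the vertex map is always injective, as in \cite{KK,RS}. The cardinality of a multigraph $D$ is $|D|:=|V(D)\cup E(D)|$. For a regular uncountable cardinal $\theta$, put $E^\theta_\omega:=\{\alpha<\theta:\cf\alpha=\omega\}$.

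\subsection{Edge-connectivity and blocks}

For distinct vertices $u,v$ of a multigraph $D$, let $\lambda_D(u,v)$ be the least cardinality of a set of edges that meets every $u$--$v$ path. For distinct $u,v,w$ we have
\begin{equation}\label{eq:ultra}
\lambda_D(u,w)\ge\min\{\lambda_D(u,v),\lambda_D(v,w)\}.
\end{equation}
Thus, for an infinite cardinal $\nu$, the condition ``$u=v$ or $\lambda_D(u,v)\ge\nu$'' defines an equivalence relation. Its classes are the \emph{$\nu$-classes} of $D$. If $F$ is a weak immersion of $D$ in $D'$, then
\begin{equation}\label{eq:monotone}
\lambda_{D'}(F(u),F(v))\ge\lambda_D(u,v).
\end{equation}
Indeed, if an edge set $Y$ separates $F(u)$ from $F(v)$, then at most $|Y|$ of the paths $F(e)$ use an edge of $Y$, and the corresponding edges $e$ separate $u$ from $v$.

A \emph{block} of $D$ is a maximal $2$-connected subgraph or a bridge of the underlying simple graph, with all parallel edges restored. The blocks partition $E(D)$. Let $D/\nu$ be the multigraph whose vertices are the $\nu$-classes of $D$ and whose edges are the edges of $D$ between distinct classes. The next lemma is a form of a theorem of Dirac \cite{Dirac}.

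\begin{lemma}\label{lem:small-blocks}
If $\nu$ is regular and uncountable, then every block of $D/\nu$ has cardinality less than $\nu$.
\end{lemma}

\begin{proof}
After deleting fewer than $\nu$ edges from $D$, the vertex set of each component is a union of $\nu$-classes. Hence any two vertices of $D/\nu$ can be separated by fewer than $\nu$ edges.

Suppose that a block $B$ has cardinality at least $\nu$. Its edge multiplicities are below $\nu$, so by regularity it has at least $\nu$ vertices. As $B$ is connected, some vertex $v$ has at least $\nu$ neighbours in $B$. Take a rooted spanning tree of the connected multigraph $B-v$, and let $T$ be the union of its paths from the root to the neighbours of $v$. Since $|T|\ge\nu$, some vertex $u$ has at least $\nu$ children in $T$. Each child has a neighbour of $v$ at or above it. This gives $\nu$ edge-disjoint $u$--$v$ paths, a contradiction.
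\end{proof}

\subsection{Trees with tops and cardinal inflations}

For every ordinal $\alpha$ of cofinality $\omega$ under consideration, fix a strictly increasing cofinal map $c_\alpha:\omega\to\alpha$. For distinct $\alpha,\beta$, put
\[
\Delta(\alpha,\beta):=\min\{k<\omega:c_\alpha(k)\ne c_\beta(k)\}.
\]

\begin{definition}\label{def:inflation}
Let $\theta$ be regular and uncountable, and let $S\subseteq E^\theta_\omega$ be stationary. Order
\[
T(S):=\{c_\alpha\restr k:\alpha\in S,\ k\le\omega\}
\]
by extension, and call the nodes $c_\alpha$ its \emph{tops}. The \emph{sparse graph} on $T(S)$ joins each non-empty finite node to its predecessor and each top to all its proper initial segments. The \emph{cardinal inflation} $I(S)$ arises from this graph by replacing each edge whose lower end has length $k$ by $\theta^{+k}$ parallel edges.
\end{definition}

The multigraph $I(S)$ has $\theta$ vertices and $\theta^{+\omega}$ edges. Each vertex has at least two distinct neighbours.

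\begin{lemma}\label{lem:inflation}
The following hold in $I=I(S)$.
\begin{enumerate}
\item A node of length $k<\omega$ has degree at most $\theta^{+k}$, and $\lambda_I(c_\alpha,c_\alpha\restr k)\ge\theta^{+k}$ for every $\alpha\in S$.
\item $\lambda_I(c_\alpha,c_\beta)=\theta^{+\Delta(\alpha,\beta)}$ for distinct $\alpha,\beta\in S$.
\item $\theta\le\lambda_I(u,v)<\theta^{+\omega}$ for all distinct vertices $u,v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from the definition and $|T(S)|=\theta$. For (ii), put $k=\Delta(\alpha,\beta)$. Both tops are joined to $c_\alpha\restr k$ by $\theta^{+k}$ edges, which gives the lower bound. The set of extensions of $c_\alpha\restr(k+1)$ contains $c_\alpha$ but not $c_\beta$. Every edge leaving this set has a lower end of length at most $k$, so there are at most $\theta\cdot\theta^{+k}=\theta^{+k}$ such edges. In (iii), the lower bound holds because the sparse graph is connected, and the upper bound follows from (i) and (ii).
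\end{proof}

\subsection{Erd\H{o}s cardinals}

Let $\mu$ be an uncountable cardinal, possibly singular, and let $C\subseteq\mu\setminus\{0\}$ be a club, that is, closed and unbounded in $\mu$. A \emph{regressive function on $C$} assigns to every non-empty finite strictly increasing sequence from $C$ an ordinal smaller than its first term.

\begin{definition}[Baumgartner - \cite{Baumgartner}]\label{def:erdos}
A cardinal $\mu$ is \emph{$\omega$-Erd\H{o}s} if it is regular and uncountable and, for every regressive function $f$ on a club $C\subseteq\mu$, there is an infinite $H\subseteq C$ such that the value of $f$ on an increasing sequence from $H$ depends only on its length.
\end{definition}

These cardinals are inaccessible, and they include all measurable cardinals. We shall work with a formally weaker kind of homogeneity. A \emph{shift sequence} for $f$ is a sequence $\alpha_0<\alpha_1<\cdots$ in $C$ such that
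\[
f(\alpha_0,\ldots,\alpha_k)=f(\alpha_1,\ldots,\alpha_{k+1})\qquad(k<\omega).
\]
The first $\omega$ elements of a set $H$ as in Definition~\ref{def:erdos} form a shift sequence.

\section{Club arguments}\label{sec:club}

The first lemma plays the role of the level preservation theorem \cite[Theorem~5.5]{AFM}. Its proof combines the synchronisation of initial segments from \cite[Lemma~3.1]{AFM} with a closure argument as in \cite{Stone,Pitz}.

\begin{lemma}\label{lem:club}
Let $\theta$ be regular and uncountable, let $S,S'\subseteq E^\theta_\omega$, and let $h:S\to S'$ be an injection such that
\[
\Delta(h(\alpha),h(\beta))\ge\Delta(\alpha,\beta)
\]
for all distinct $\alpha,\beta\in S$. Then there is a club $C\subseteq\theta$ such that $h(\alpha)=\alpha$ for all $\alpha\in S\cap C$. In particular, if $S$ is stationary, then $S\cap S'\ne\varnothing$.
\end{lemma}

\begin{proof}
For each finite sequence $t$ that is an initial segment of some $c_\beta$ with $\beta\in S$, let $b(t)$ be the least such $\beta$. Let $C$ be a club of ordinals closed under the partial functions $h$, $h^{-1}$, and $b$, and fix $\alpha\in S\cap C$. Closure under $h^{-1}$ gives $h(\alpha)\ge\alpha$. For $k<\omega$, put $\beta=b(c_\alpha\restr(k+1))$. Then $\beta<\alpha$ and $\Delta(\alpha,\beta)>k$, so
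\[
c_{h(\alpha)}(k)=c_{h(\beta)}(k)<h(\beta)<\alpha.
\]
Taking the supremum over $k$ gives $h(\alpha)\le\alpha$.
\end{proof}

The next two lemmas adapt standard arguments of Silver \cite{Silver} and Schmerl \cite{Schmerl}. We prove them in the form we need.

\begin{lemma}\label{lem:shift}
Let $\mu$ be regular and uncountable, and suppose that every regressive function on a club in $\mu$ has a shift sequence. Let $\chi>\mu$ be regular and let $p\in H(\chi)$. There are $N\prec H(\chi)$, an elementary embedding $j:N\to N$, and regular uncountable cardinals $\alpha_0<\alpha_1<\cdots$ in $N\cap\mu$ such that
\begin{enumerate}
\item $\mu$ and $p$ belong to $N$ and are fixed by $j$;
\item $\alpha_0\subseteq N$, the map $j$ is the identity on $\alpha_0$, and $j(\alpha_k)=\alpha_{k+1}$ for all $k$;
\item every ordinal in $N\cap\mu$ is smaller than some $\alpha_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
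Expand $(H(\chi),\in,\mu,p)$ to a structure in a countable language with Skolem functions, and write $\Hull(X)$ for Skolem hulls in this structure. Assign distinct non-zero codes below $\mu$ to the triples $(\varphi,\bar\xi,\varepsilon)$, where $\varphi$ is a formula, $\bar\xi$ is a finite tuple from $\mu$, and $\varepsilon$ is a truth value. Let $C$ be a club of limit ordinals $\alpha>\omega$ such that $\Hull(\alpha)\cap\mu=\alpha$ and every triple with $\bar\xi$ from $\alpha$ has its code below $\alpha$.

Let $\beta_0<\cdots<\beta_k$ lie in $C$. Suppose that $k\ge1$ and that, for some $\varphi$ and some $\bar\xi$ from $\beta_0$, the statements
\[
\varphi(\bar\xi,\beta_0,\ldots,\beta_{k-1})
\qquad\text{and}\qquad
\varphi(\bar\xi,\beta_1,\ldots,\beta_k)
\]
have different truth values. Choose such $\varphi$ and $\bar\xi$, and let $f(\beta_0,\ldots,\beta_k)$ be the code of $(\varphi,\bar\xi,\varepsilon)$, where $\varepsilon$ is the truth value of the first statement. In all other cases let the value of $f$ be $0$. Then $f$ is regressive, so it has a shift sequence $\langle\alpha_k:k<\omega\rangle$.

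If $f(\alpha_0,\ldots,\alpha_k)$ coded $(\varphi,\bar\xi,\varepsilon)$, then $\varphi(\bar\xi,\alpha_1,\ldots,\alpha_k)$ would not have truth value $\varepsilon$. But $f(\alpha_1,\ldots,\alpha_{k+1})$ codes the same triple, which says that it does. Hence all these values of $f$ are $0$. On $N:=\Hull(\alpha_0\cup\{\alpha_k:k<\omega\})$, the rule
\[
j\bigl(t(\bar\xi,\alpha_0,\ldots,\alpha_{k-1})\bigr):=t(\bar\xi,\alpha_1,\ldots,\alpha_k),
\]
for terms $t$ and tuples $\bar\xi$ from $\alpha_0$, therefore defines an elementary embedding satisfying (i) and (ii). Assertion (iii) holds because $t(\bar\xi,\alpha_0,\ldots,\alpha_{k-1})\in\Hull(\alpha_k)$.

Finally, suppose that $\gamma:=\cf\alpha_0<\alpha_0$, and take a cofinal map $g:\gamma\to\alpha_0$ in $N$. Then $j(g)$ maps $\gamma$ cofinally into $\alpha_1$, although $j(g)(\xi)=j(g(\xi))=g(\xi)<\alpha_0$ for all $\xi<\gamma$. This is impossible. So $\alpha_0$ is regular and uncountable, and by elementarity so is every $\alpha_k$.
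\end{proof}

\begin{lemma}\label{lem:no-shift}
Let $\mu$ be an uncountable limit cardinal that is not $\omega$-Erd\H{o}s. There are a club $C\subseteq\mu$ consisting of uncountable cardinals and a regressive function on $C$ with no shift sequence.
\end{lemma}

\begin{proof}
If $\mu$ is singular, take a club $C$ of order type $\cf\mu$ consisting of cardinals above $\cf\mu$, and let $f(\beta_0,\ldots,\beta_k)$ be the order type of $C\cap\beta_0$. This function is regressive and is injective on sequences of length one.

Let $\mu$ be regular. The uncountable cardinals below $\mu$ form a club, so it suffices to find any regressive function without a shift sequence. Suppose there is none. Given a regressive function $f$ on a club $C$, apply Lemma~\ref{lem:shift} with $p=(C,f)$. By (ii) and (iii), the map $j$ moves every ordinal in $N\cap[\alpha_0,\mu)$. For $\xi<\alpha_0$ it fixes $\min(C\setminus\xi)$, which is therefore below $\alpha_0$. Thus $\alpha_0\in C$, and hence $\alpha_k\in C$ for all $k$.

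We claim that, for $m<\omega$, $\ell\ge1$, and every possibly empty increasing tuple $\bar\xi$ from $C\cap\alpha_m$,
\begin{equation}\label{eq:block-shift}
f(\bar\xi,\alpha_m,\ldots,\alpha_{m+\ell-1})=f(\bar\xi,\alpha_{m+1},\ldots,\alpha_{m+\ell}).
\end{equation}
For $m=0$, the left side is below $\alpha_0$, so it equals its image under $j$, which is the right side. For general $m$, apply $j$ to this universally quantified statement $m$ times.

In a finite increasing sequence of $\alpha_k$'s that is not an initial segment of $\langle\alpha_k:k<\omega\rangle$, equation~\eqref{eq:block-shift} lets us lower the last maximal run of consecutive indices by one without changing the value of $f$. Repeating this, we reach the initial segment of the same length. Thus $H=\{\alpha_k:k<\omega\}$ is as in Definition~\ref{def:erdos}, and $\mu$ is $\omega$-Erd\H{o}s, a contradiction.
\end{proof}

\section{Rigid graphs}\label{sec:rigid}

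Throughout this section, $\mu$ is an uncountable limit cardinal that is not $\omega$-Erd\H{o}s, and $\kappa=\mu^{+n}$. Fix $C$ and $f$ as in Lemma~\ref{lem:no-shift}. For $a<\mu$, put
\[
\theta(a):=\bigl(\min(C\setminus(a+1))\bigr)^+.
\]
The function $\theta$ is non-decreasing, its values are regular cardinals in $[\aleph_2,\mu)$, and $a<\theta(a)$. For $a,b<\mu$, define
\[
a\sqsubseteq b\quad\Longleftrightarrow\quad a=b\ \text{ or }\ \theta(a)<\theta(b).
\]
Note that $a\sqsubseteq b$ implies $a\le b$.

For regular uncountable $\theta$, the set $E^\theta_\omega$ splits into $\theta$ stationary sets \cite[Lemma~8.8]{Jech}. We may therefore choose pairwise disjoint stationary sets $U_m\subseteq E^{\omega_1}_\omega$ for $m<\omega$, and stationary sets $S_a\subseteq E^{\theta(a)}_\omega$ for $a<\mu$ such that $S_a\cap S_b=\varnothing$ whenever $a\ne b$ and $\theta(a)=\theta(b)$.

\begin{definition}\label{def:core}
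For $m<\omega$ and $a<\mu$, the \emph{core} $K(m,a)$ is obtained from disjoint copies of $I(U_m)$ and $I(S_a)$ as follows. Join their roots by $\aleph_1$ parallel edges. For each top $x$ of $I(U_m)$, add a new vertex $x'$ and join it to $x$ by $\kappa$ parallel edges. We call $\{x,x'\}$ a \emph{twin pair}.
\end{definition}

The core has $\theta(a)$ vertices. It has $\kappa$ edges, because $\theta(a)^{+\omega}\le\mu\le\kappa$, and its vertices form a single $\aleph_1$-class. A path between two vertices of one of the two inflations stays in that inflation, so Lemma~\ref{lem:inflation} computes their edge-connectivity in the core. It follows that the $\kappa$-classes with more than one element are exactly the twin pairs. The twins serve to keep $I(U_m)$ from being absorbed by a larger inflation.

\begin{lemma}\label{lem:core}
Let $K=K(m,a)$ and $K'=K(m',b)$. Suppose that $g:V(K)\to V(K')$ is injective and $\lambda_{K'}(g(u),g(v))\ge\lambda_K(u,v)$ for all distinct $u,v$. Then $m=m'$ and $a\sqsubseteq b$.
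\end{lemma}

\begin{proof}
The map $g$ sends each twin pair onto a twin pair, and so induces an injection $h:U_m\to U_{m'}$. By \eqref{eq:ultra} and Lemma~\ref{lem:inflation}(ii), the edge-connectivity between any member of the pair indexed by $\alpha$ and any member of the pair indexed by $\beta\ne\alpha$ is $\aleph_{1+\Delta(\alpha,\beta)}$. Hence $h$ satisfies the hypothesis of Lemma~\ref{lem:club}. Thus $U_m\cap U_{m'}\ne\varnothing$, and $m=m'$.

Counting vertices gives $\theta(a)\le\theta(b)$. Suppose that both equal $\theta$. Only $\aleph_1<\theta$ vertices of $K'$ lie outside $I(S_b)$. Therefore the set $S$ of those $\alpha\in S_a$ for which $g$ sends the top $c_\alpha$ of $I(S_a)$ into $I(S_b)$ is stationary. For $\alpha\in S$, Lemma~\ref{lem:inflation}(i) shows that $g(c_\alpha)$ has degree at least $\theta^{+k}$ for every $k$, and hence is a top of $I(S_b)$. So $g$ induces an injection $S\to S_b$, which does not decrease $\Delta$ by Lemma~\ref{lem:inflation}(ii). Lemma~\ref{lem:club} gives $S_a\cap S_b\ne\varnothing$, and hence $a=b$.
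\end{proof}

We shall place one core at each node of the tree $W:=\kappa^{<\omega}$. The \emph{children} of $w\in W$ are the sequences $w^\frown\xi$ with $\xi<\kappa$. In the next proof, the extraction of a shift sequence from a map between trees follows Shelah \cite{Shelah}.

\begin{lemma}\label{lem:labels}
There are maps $m:W\to\omega$ and $a:W\to\mu$ with the following properties.
\begin{enumerate}
\item The value $m(w)$ determines the length of $w$.
\item Suppose that $\pi:W\to W$ sends the children of each $w$ to children of $\pi(w)$, and that $m(w)=m(\pi(w))$ and $a(w)\sqsubseteq a(\pi(w))$ for all $w$. Then $\pi$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $k<n$, choose non-empty sets $A_\alpha\subseteq\mu^{+k}$, for $\mu^{+k}\le\alpha<\mu^{+(k+1)}$, none of which is contained in another. This is possible because an infinite cardinal $\nu$ has $2^\nu$ pairwise incomparable subsets.

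A \emph{state} is an ordinal below $\kappa$ or a finite strictly increasing sequence from $C$ of length at least two. We identify $\alpha\in C$ with the sequence $\langle\alpha\rangle$. Each state $\sigma$ has a \emph{kind} and a non-empty set $\Next(\sigma)$ of at most $\kappa$ states, as follows.
\[
\begin{array}{c|l|l}
\text{kind}&\text{state }\sigma&\Next(\sigma)\\ \hline
0&\sigma<\min C&\{0\}\\
1&\min C<\sigma<\mu,\ \sigma\notin C&\{\max(C\cap\sigma)\}\\
2&\sigma\in C&\{f(\sigma)\}\cup\{\langle\sigma,\gamma\rangle:\gamma\in C,\ \gamma>\sigma\}\\
3&\sigma=\langle\beta_0,\ldots,\beta_\ell\rangle,\ \ell\ge1&\{f(\sigma)\}\cup\{\sigma^\frown\gamma:\gamma\in C,\ \gamma>\beta_\ell\}\\
4+k&\mu^{+k}\le\sigma<\mu^{+(k+1)},\ k<n&A_\sigma
\end{array}
\]
The maximum in the second row exists because $C$ is closed.

Assign states $\sigma(w)$ to the nodes $w\in W$ recursively. Put $\sigma(\varnothing)=0$. Let $\sigma(w^\frown0)$ be the last entry of $w$, or $0$ if $w=\varnothing$. Choose the states of the other children so that
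\[
\{\sigma(w^\frown\xi):0<\xi<\kappa\}=\Next(\sigma(w)).
\]
Let $m(w)$ code the length of $w$, the kind of $\sigma(w)$, and whether $w$ ends in $0$. Let $a(w)=\sigma(w)$ if $\sigma(w)$ is an ordinal below $\mu$, and let $a(w)=0$ otherwise. Then (i) holds.

Let $\pi$ be as in (ii). Write $\sigma\trianglelefteq\tau$ if there is $w$ with $\sigma(w)=\sigma$ and $\sigma(\pi(w))=\tau$. In that case $\sigma$ and $\tau$ have the same kind, and $\sigma\sqsubseteq\tau$ if this kind is at most $2$. Moreover, $\pi$ sends children not ending in $0$ to children not ending in $0$, so
\begin{equation}\label{eq:simulation}
\text{for every }\sigma'\in\Next(\sigma)\text{ there is }\tau'\in\Next(\tau)\text{ with }\sigma'\trianglelefteq\tau'.
\end{equation}

We prove by induction on $\alpha<\kappa$ that $\alpha\trianglelefteq\beta$ implies $\alpha=\beta$. For kind $0$ we have $\theta(\alpha)=\theta(\beta)$, so $\alpha\sqsubseteq\beta$ gives $\alpha=\beta$. For kind $1$, the induction hypothesis and \eqref{eq:simulation} give $\max(C\cap\alpha)=\max(C\cap\beta)$. Again $\theta(\alpha)=\theta(\beta)$ and $\alpha=\beta$. For kind $4+k$, all elements of $A_\alpha$ are below $\alpha$, so in the same way $A_\alpha\subseteq A_\beta$ and $\alpha=\beta$.

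For kind $2$, we know that $\alpha\le\beta$. Suppose that $\alpha<\beta$, and put $\gamma_0=\alpha$ and $\gamma_1=\beta$. We construct $\gamma_0<\gamma_1<\cdots$ in $C$ such that
\begin{equation}\label{eq:shifted}
\langle\gamma_0,\ldots,\gamma_k\rangle\trianglelefteq\langle\gamma_1,\ldots,\gamma_{k+1}\rangle\qquad(k<\omega).
\end{equation}
Given \eqref{eq:shifted} for $k$, apply \eqref{eq:simulation} to $\sigma'=\langle\gamma_0,\ldots,\gamma_{k+1}\rangle$. The resulting $\tau'$ has kind $3$, and its last entry is the required $\gamma_{k+2}$. Next apply \eqref{eq:simulation} to the ordinal $\sigma'=f(\gamma_0,\ldots,\gamma_k)$. Now $\tau'$ must be an ordinal, so
\[
f(\gamma_0,\ldots,\gamma_k)\trianglelefteq f(\gamma_1,\ldots,\gamma_{k+1}).
\]
The left side is below $\gamma_0=\alpha$, so the two sides are equal by the induction hypothesis. We have found a shift sequence for $f$, a contradiction. This completes the induction.

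By (i), $\pi$ fixes the root. Suppose that $\pi(w)=w$ and $\pi(w^\frown\xi)=w^\frown\eta$. Then $\pi(w^\frown\xi^\frown0)=w^\frown\eta^\frown0$, so $\xi\trianglelefteq\eta$ and $\xi=\eta$. By induction on length, $\pi$ is the identity.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $\mu$ be an uncountable limit cardinal that is not $\omega$-Erd\H{o}s, and let $n<\omega$. Then there is a connected rigid graph of cardinality $\mu^{+n}$.
\end{theorem}

\begin{proof}
Take $m$ and $a$ from Lemma~\ref{lem:labels}. For $w\in W$, let $K_w$ be a copy of $K(m(w),a(w))$, with all copies disjoint. Put $V_w=V(K_w)$ and choose $r_w\in V_w$. Let $K_w^*$ be obtained by subdividing every edge of $K_w$ once, and let $Z_w$ be the set of its $\kappa$ subdivision vertices. Partition the children of $w$ into triples indexed by $Z_w$. For each $s\in Z_w$ and each $u$ in the triple of $s$, add the edge $b_u:=sr_u$.

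The resulting graph $G$ is simple and connected, and has cardinality $\kappa$. Each subdivision vertex has degree five, and each edge is incident with exactly one subdivision vertex. Every $b_u$ is a bridge. The component $G_u$ of $G-b_u$ containing $r_u$ consists of the graphs $K_v^*$ with $v\supseteq u$ and the bridges between them. Consequently, the sets $V_w$ are the $\aleph_1$-classes of $G$ with more than one element, and $\lambda_G$ agrees with $\lambda_{K_w}$ on $V_w$.

Let $F$ be a weak self-immersion of $G$.

\smallskip
\noindent\emph{Step 1: $F[V_w]\subseteq V_w$ for every $w\in W$.}
By \eqref{eq:monotone}, there is $\pi:W\to W$ such that $F[V_w]\subseteq V_{\pi(w)}$ for all $w$. Lemma~\ref{lem:core} gives $m(w)=m(\pi(w))$ and $a(w)\sqsubseteq a(\pi(w))$. In particular, $\pi$ preserves length.

Let $u$ be a child of $w$. We show that $\pi(u)$ is a child of $\pi(w)$. This is clear for $w=\varnothing$, so let $w$ be a child of $v$. There is a $V_v$--$V_w$ path consisting of an edge of $K_v^*$ and $b_w$, and there is a $V_w$--$V_u$ path consisting of an edge of $K_w^*$ and $b_u$. Their images under $F$ are edge-disjoint walks. Since $\pi(v)$ is shorter than $\pi(w)$, the first walk enters $G_{\pi(w)}$ from outside, and so it uses $b_{\pi(w)}$. The second walk therefore stays in $G_{\pi(w)}$. Hence $\pi(u)$ extends $\pi(w)$, and by its length it is a child of $\pi(w)$. Lemma~\ref{lem:labels} now shows that $\pi$ is the identity.

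\smallskip
\noindent\emph{Step 2: $F$ fixes every subdivision vertex.}
Let $s\in Z_w$, let $x,y$ be its neighbours in $V_w$, and let $\{u_1,u_2,u_3\}$ be its triple. The images of the edges at $s$ are five edge-disjoint paths starting at $F(s)$. By Step~1, two of them end in $V_w$ and one ends in each $V_{u_i}$.

If $F(s)\in V(G_{u_i})$, then both paths to $V_w$ use $b_{u_i}$, which is impossible. If $F(s)$ lies outside
\[
Y:=\{s\}\cup V(G_{u_1})\cup V(G_{u_2})\cup V(G_{u_3}),
\]
then three of the paths enter $Y$. This is also impossible, since $sx$ and $sy$ are the only edges leaving $Y$. Thus $F(s)=s$.

\smallskip
\noindent\emph{Step 3: $F$ is the identity.}
For each edge $e$, direct the path $F(e)$ away from the subdivision vertex incident with $e$. By Step~2, the five paths belonging to a subdivision vertex $s$ have the five edges at $s$ as their first edges. So every edge of $G$ is the first edge of some path $F(e)$. By edge-disjointness, no path $F(e)$ has a second edge. Hence $F$ permutes the neighbours of each subdivision vertex.

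Together with Step~1, this gives $\{F(x),F(y)\}=\{x,y\}$ whenever $x$ and $y$ are adjacent in $K_w$. Therefore $F$ fixes every vertex with two distinct neighbours in $K_w$, and so it fixes all vertices of the two inflations. It then fixes the remaining vertex of each twin pair too. Since $G$ is simple and all paths $F(e)$ have length one, $F$ is the identity.
\end{proof}

\section{Proper self-immersions}\label{sec:proper}

Let $\mu$ be $\omega$-Erd\H{o}s, let $\kappa=\mu^{+n}$, and let $G$ be a graph with vertex set $\kappa$. Apply Lemma~\ref{lem:shift} with $p=G$ and a sufficiently large regular $\chi$, and fix the resulting $N$, $j$, and $\langle\alpha_k:k<\omega\rangle$. Then $j(G)=G$, and $j$ fixes each $\mu^{+k}$ with $k\le n$. Since $j$ maps $N$ into itself, an object definable in $H(\chi)$ from elements of $N$ and their images under $j$ belongs to $N$.

We say that a binary relation $R\in N$ \emph{covers $j$ on $X$} if $(x,j(x))\in R$ for every $x\in X\cap N$. A map $g$ \emph{respects} $R$ if $(x,g(x))\in R$ for every $x$ in its domain. A weak immersion respects $R$ if its vertex map does.

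\begin{definition}\label{def:tame}
A multigraph $D\in N$ is \emph{tame} if, for every $R\in N$ covering $j$ on $V(D)$, some weak immersion of $D$ in $j(D)$ respects $R$.
\end{definition}

We shall show that all multigraphs in $N$ of cardinality at most $\kappa$ are tame. The edgeless case uses the greedy embedding familiar from the theory of transfinite sequences \cite{NW68}.

\begin{lemma}\label{lem:matching}
If $X,R\in N$ and $R$ covers $j$ on $X$, then some injection $X\to j(X)$ respects $R$.
\end{lemma}

\begin{proof}
Choose a well-order of $X$ in $N$, and well-order $j(X)$ by its image under $j$. Recursively, let $g(x)$ be the least $y\in j(X)$ that satisfies $(x,y)\in R$ and exceeds $g(x')$ for all $x'<x$; stop if there is no such $y$. The partial function $g$ belongs to $N$.

We show by induction on $x\in X\cap N$ that $g(x)$ is defined and $g(x)\le j(x)$. For each $x'<x$ in $N$, we have $g(x')\le j(x')<j(x)$. So the statement
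\[
\text{``for all $x'<x$, the value $g(x')$ is defined and is smaller than $j(x)$''}
\]
holds in $N$. Its parameters belong to $N$, so it is true. Thus $j(x)$ is a candidate for $g(x)$, which completes the induction. By elementarity, $g$ is defined on all of $X$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $D\in N$ be a multigraph with $|D|\le\kappa$, and suppose that every block of $D$ that belongs to $N$ is tame. Let $R\in N$ cover $j$ on $V(D)$. Let $\mathcal Z\in N$ be a set of blocks of $j(D)$ such that $j(B)\notin\mathcal Z$ for every block $B\in N$ of $D$. Then some weak immersion of $D$ in $j(D)$ respects $R$ and uses no edge of a block in $\mathcal Z$.
\end{lemma}

\begin{proof}
Choose $O\in N$ containing exactly one vertex of each component of $D$. The \emph{root} $r(B)$ of a block $B$ is its vertex nearest to $O$. Let $\mathcal B(v)$ be the set of blocks with root $v$. Each vertex outside $O$ is a non-root vertex of exactly one block. Give the vertices of $O$ depth $0$, and give the non-root vertices of $B$ depth one more than that of $r(B)$. Define the same notions in $j(D)$ from $j(O)$.

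We define decreasing relations $R_\xi\subseteq V(D)\times V(j(D))$. Let $R_0$ be the restriction of $R$, and take intersections at limits. For blocks $B$ of $D$ and $B'$ of $j(D)$, write $B\preceq_\xi B'$ if $B'\notin\mathcal Z$ and some weak immersion of $B$ in $B'$ respects $R_\xi$ and sends $r(B)$ to $r(B')$. Let $R_{\xi+1}$ consist of those $(v,v')\in R_\xi$ for which some injection $\mathcal B(v)\to\mathcal B(v')$ respects $\preceq_\xi$. Let $\rho$ be least with $R_{\rho+1}=R_\rho$. Both $\rho$ and $\langle R_\xi:\xi\le\rho\rangle$ belong to $N$.

We claim that $R_\rho$ covers $j$ on $V(D)$. If $v\in V(D)\cap N$ and $(v,j(v))\notin R_\rho$, then the first stage at which this pair is absent is a successor $\zeta+1$, and $\zeta\in N$. Choose such a $v$ with $\zeta$ least. Then $R_\zeta$ belongs to $N$ and covers $j$ on $V(D)$. For $B\in\mathcal B(v)\cap N$, apply the tameness of $B$ to the relation
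\[
\{(u,u')\in R_\zeta:u\ne v\text{ or }u'=j(v)\}\in N.
\]
This gives $B\preceq_\zeta j(B)$. So $\preceq_\zeta$ covers $j$ on $\mathcal B(v)$. Since $j(\mathcal B(v))=\mathcal B(j(v))$, Lemma~\ref{lem:matching} yields $(v,j(v))\in R_{\zeta+1}$, a contradiction.

By the claim and Lemma~\ref{lem:matching}, some injection $F:O\to j(O)$ respects $R_\rho$. We extend it by recursion on depth. Once $F(v)$ is defined, we have $(v,F(v))\in R_\rho=R_{\rho+1}$. Choose an injection $g_v:\mathcal B(v)\to\mathcal B(F(v))$ respecting $\preceq_\rho$, and extend $F$ over each $B\in\mathcal B(v)$ by a weak immersion witnessing $B\preceq_\rho g_v(B)$. Inductively, $F$ preserves depth, distinct blocks are sent into distinct blocks, and $F$ is injective on vertices. As distinct blocks are edge-disjoint, $F$ is the required weak immersion.
\end{proof}

\begin{proposition}\label{prop:tame}
Every multigraph $D\in N$ with $|D|\le\kappa$ is tame.
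\end{proposition}

\begin{proof}
We use induction on $|D|$, noting that $|D|\in N$. Let $R\in N$ cover $j$ on $V(D)$. If $|D|<\alpha_0$, then all vertices and edges of $D$ belong to $N$, because $\alpha_0\subseteq N$. In this case $j$ itself embeds $D$ in $j(D)$ and respects $R$. Otherwise, Lemma~\ref{lem:shift}(iii) gives a regular uncountable cardinal $\nu\in N$ such that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\nu=\alpha_k\le|D|<\alpha_{k+1}=j(\nu)$ for some $k<\omega$;
\item $\nu=|D|=\mu^{+k}=j(\nu)$ for some $k\le n$.
\end{enumerate}
Put $Q=D/\nu$, so that $j(Q)=j(D)/j(\nu)$. By Lemma~\ref{lem:small-blocks} and the induction hypothesis, the blocks of $Q$ that belong to $N$ are tame.

\smallskip
\noindent\emph{Step 1: reserving paths.}
In case (a), and also if all $\nu$-classes of $D$ are singletons, reserve no paths and put $\mathcal Z=\varnothing$. Otherwise we are in case (b), and we list the pairs of distinct vertices lying in a common $\nu$-class as $\langle p_\eta:\eta<\nu\rangle$, with each pair occurring $\nu$ times. Every $\xi<\nu$ has a unique expression $\xi=\alpha_0\cdot\eta+\gamma$ in ordinal arithmetic, with $\eta<\nu$ and $\gamma<\alpha_0$. Recursively choose a path $L_\xi$ in $D$ joining the two vertices of $p_\eta$, so that the paths are pairwise edge-disjoint and no block of $Q$ contains edges of two of them. This is possible because the earlier paths, together with the blocks in which they have edges, contain fewer than $\nu$ edges. By elementarity, both sequences can be chosen in $N$.

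The sequence $\langle L'_\xi:\xi<\nu\rangle:=j(\langle L_\xi:\xi<\nu\rangle)$ has the same properties in $j(D)$, with $\alpha_1$ in place of $\alpha_0$. We \emph{reserve} the paths
\[
L'_{\alpha_1\cdot\eta+\alpha_0}\qquad(\eta<\nu).
\]
Any two distinct vertices in a common $\nu$-class of $j(D)$ are joined by $\nu$ reserved paths. Let $\mathcal Z\in N$ be the set of blocks of $j(Q)$ containing an edge of a reserved path.

Let $B\in N$ be a block of $Q$. If $B$ contains no edge of any $L_\xi$, then $j(B)$ contains no edge of any $L'_\xi$. Otherwise $B$ contains an edge of exactly one $L_\xi$, and $\xi=\alpha_0\cdot\eta+\gamma$ belongs to $N$. The only path of the second sequence with an edge in $j(B)$ then has index
\[
j(\xi)=\alpha_1\cdot j(\eta)+\gamma.
\]
Since $\gamma<\alpha_0$, this path is not reserved. In either case $j(B)\notin\mathcal Z$.

\smallskip
\noindent\emph{Step 2: immersing the quotient.}
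Let $\bar R\in N$ consist of the pairs $(X,X')\in V(Q)\times V(j(Q))$ for which some injection $X\to X'$ respects $R$. By Lemma~\ref{lem:matching}, $\bar R$ covers $j$ on $V(Q)$. Lemma~\ref{lem:blocks} gives a weak immersion $\bar F$ of $Q$ in $j(Q)$ that respects $\bar R$ and uses no edge of a block in $\mathcal Z$. For each class $X$, choose an injection $X\to\bar F(X)$ respecting $R$. Their union is an injection $F:V(D)\to V(j(D))$ respecting $R$.

\smallskip
\noindent\emph{Step 3: lifting the paths.}
Let $e$ be an edge of $D$ with ends $u,v$. Let $P_e$ be the sequence of edges of $\bar F(e)$ if $e\in E(Q)$, and the empty sequence otherwise. In $j(D)$, we can complete $P_e$ to an $F(u)$--$F(v)$ walk by inserting finitely many paths, each joining two distinct vertices of a common $j(\nu)$-class. Altogether at most $|D|$ insertions are needed. It suffices to choose them edge-disjoint from each other and from all the $P_e$, since each resulting walk contains an $F(u)$--$F(v)$ path.

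In case (a), choose the inserted paths one at a time. At each stage at most $|D|<j(\nu)$ edges are forbidden, and these cannot separate two vertices of a $j(\nu)$-class. In case (b), use a different reserved path for each insertion. There are enough of them by Step~1, and they avoid the edges of every $P_e$ by the choice of $\mathcal Z$.
\end{proof}

\begin{theorem}\label{thm:proper}
Let $\mu$ be an $\omega$-Erd\H{o}s cardinal, and let $n<\omega$. Then every graph of cardinality $\mu^{+n}$ has a weak self-immersion that is not surjective on the vertices.
\end{theorem}

\begin{proof}
Let $G$, $N$, and $j$ be as above. The map $j$ fixes the ordinals below $\alpha_0$ and sends all other ordinals of $N$ to ordinals that are at least $\alpha_1$. Hence
\[
R:=\kappa\times(\kappa\setminus\{\alpha_0\})\in N
\]
covers $j$ on $V(G)=\kappa$. By Proposition~\ref{prop:tame}, some weak immersion of $G$ in $j(G)=G$ respects $R$. Its vertex map omits $\alpha_0$.
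\end{proof}

\begin{corollary}\label{cor:spectrum}
For a cardinal $\kappa\ge\aleph_\omega$, the following are equivalent:
\begin{enumerate}
\item some graph of cardinality $\kappa$ is rigid;
\item some graph of cardinality $\kappa$ has no proper weak self-immersion;
\item $\kappa$ is not of the form $\mu^{+n}$ with $\mu$ an $\omega$-Erd\H{o}s cardinal and $n<\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{thm:proper}. Assume (iii), and write $\kappa=\mu^{+n}$ with $\mu$ an uncountable limit cardinal. Then $\mu$ is not $\omega$-Erd\H{o}s, and Theorem~\ref{thm:rigid} gives (i).
\end{proof}

In particular, rigid graphs exist in every cardinality $\kappa\ge\aleph_\omega$ if and only if there is no $\omega$-Erd\H{o}s cardinal.

\section{Open problems}\label{sec:open}

The infinite cardinals not covered by Corollary~\ref{cor:spectrum} are the $\aleph_n$ with $n<\omega$. Neither proof applies to them. A cardinal inflation uses infinitely many infinite multiplicities, so it has at least $\aleph_\omega$ edges. On the other side, Lemma~\ref{lem:shift} has no analogue for $\mu=\omega$, because an elementary embedding fixes every natural number.

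\begin{question}\label{q:small}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Is $\aleph_\omega$ the least cardinality of an infinite graph with no proper weak self-immersion?
\item Suppose that every countably infinite graph has a proper weak self-immersion. Does the same follow for graphs of cardinality $\aleph_n$, for each $n<\omega$?
\end{enumerate}
\end{question}

Case (b) in the proof of Proposition~\ref{prop:tame} passes from the multigraphs of cardinality less than a regular cardinal $\nu$ to those of cardinality $\nu$. To use this step for Question~\ref{q:small}(b), one would need a substitute for tameness that can be derived from the hypothesis on countable graphs.

\begin{thebibliography}{99}

\bibitem{Andreae03} T.~Andreae, \emph{On immersions of uncountable graphs}, J. Combin. Theory Ser. B \textbf{87} (2003), 130--137.

\bibitem{Andreae08} T.~Andreae, \emph{On self-immersions of infinite graphs}, J. Graph Theory \textbf{58} (2008), 275--285.

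\bibitem{AFM} L.~Aurichi, G.~Fernandes, and P.~Magalh\~aes J\'unior, \emph{Ray inflations of $\omega_1$-trees and ends of degree $\aleph_1$}, arXiv preprint, 2024.

\bibitem{Baumgartner} J.~E.~Baumgartner, \emph{Ineffability properties of cardinals II}, in: Logic, Foundations of Mathematics and Computability Theory, Reidel, 1977, 87--106.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{Dirac} G.~A.~Dirac, \emph{Cardinal-determining subgraphs of infinite graphs}, Contrib. Centro Linceo Interdisc. Sci. Mat. Appl. \textbf{34} (1977), 3--14.

\bibitem{EklofShelah} P.~C.~Eklof and S.~Shelah, \emph{Absolutely rigid systems and absolutely indecomposable groups}, in: Abelian Groups and Modules, Birkh\"auser, 1999, 257--268.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, 3rd millennium ed., Springer, 2003.

\bibitem{KK} P.~Knappe and J.~Kurkofka, \emph{The immersion-minimal infinitely edge-connected graph}, J. Combin. Theory Ser. B \textbf{164} (2024), 492--516.

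\bibitem{Komjath} P.~Komj\'ath, \emph{A note on minors of uncountable graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 7--9.

\bibitem{NW65} C.~St.~J.~A.~Nash-Williams, \emph{On well-quasi-ordering infinite trees}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 697--720.

\bibitem{NW68} C.~St.~J.~A.~Nash-Williams, \emph{On better-quasi-ordering transfinite sequences}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 273--290.

\bibitem{Oporowski} B.~Oporowski, \emph{A counterexample to Seymour's self-minor conjecture}, J. Graph Theory \textbf{14} (1990), 521--524.

\bibitem{Pitz} M.~Pitz, \emph{A note on minor antichains of uncountable graphs}, arXiv:2005.05816.

\bibitem{RS} N.~Robertson and P.~Seymour, \emph{Graph minors XXIII. Nash-Williams' immersion conjecture}, J. Combin. Theory Ser. B \textbf{100} (2010), 181--205.

\bibitem{Schmerl} J.~H.~Schmerl, \emph{On $\kappa$-like structures which embed stationary and closed unbounded subsets}, Ann. Math. Logic \textbf{10} (1976), 289--314.

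\bibitem{Shelah} S.~Shelah, \emph{Better quasi-orders for uncountable cardinals}, Israel J. Math. \textbf{42} (1982), 177--226.

\bibitem{Silver} J.~H.~Silver, \emph{A large cardinal in the constructible universe}, Fund. Math. \textbf{69} (1970), 93--100.

\bibitem{Stone} A.~H.~Stone, \emph{On $\sigma$-discreteness and Borel isomorphism}, Amer. J. Math. \textbf{85} (1963), 655--666.

\bibitem{Thomas} R.~Thomas, \emph{A counter-example to `Wagner's conjecture' for infinite graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{103} (1988), 55--57.

\end{thebibliography}

\end{document}
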